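\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ff}{\mathrm f}
\newcommand{\su}{\mathrm s}
\newcommand{\Per}{\operatorname{Per}_\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Epitaxial films in every dimension]{Atomistic derivation of the energy of epitaxially strained films in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreutz and Piovano derived a continuum model of epitaxial films from a planar lattice model in which the film is a subgraph. We prove the corresponding $\Gamma$-convergence and compactness theorem in every dimension, for general Bravais lattices, with or without the graph constraint. We do not use the curvature regularization on which the known three-dimensional results rely. Without the graph constraint, the film may have overhangs and voids, may delaminate, and may have potentials of Lennard-Jones type. With it, we also show that the scaling of the lattice mismatch is optimal. The proof rests on a geometric rigidity estimate for maps with a small jump set, valid in all dimensions, and on a slicing argument which recovers the exact surface energy.
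\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from an atomistic to a continuum description of a film grown on a substrate with a slightly different lattice spacing. Kreutz and Piovano \cite{KP} carried out this passage in the plane. Their energy
\[
E_\eps=E^S_\eps+E^{el}_\eps
\]
is defined on a triangular lattice of spacing $\eps$. The first term counts missing bonds. The second is the energy of harmonic springs whose rest lengths in the two materials have ratio $1+\delta_\eps$. For films which are subgraphs, and for $\delta_\eps/\sqrt\eps\to\delta$, they obtain as $\Gamma$-limit the sum of a linearized elastic energy and an anisotropic surface energy.

Their compactness argument is planar. A connected curve of bounded length has a Hausdorff limit of finite length, and away from this limit one can apply the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. In dimension three, thin holes of small total area may become dense in the film, even under the graph constraint. Then there is no fixed ball in the film on which that estimate applies.

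Friedrich, Kreutz and Zemas dealt with this obstacle by adding a curvature term to the energy. With this term they linearized continuum models of films and voids in dimensions two and three \cite{FKZ1}, and a three-dimensional lattice model of voids \cite{FKZ2}. They point out in \cite{FKZ2} that the rigidity result needed without it is missing. The situation in fracture is similar. Beyond the qualitative theorem of \cite{CGP}, nonlinear rigidity and linearization are known in the plane \cite{F1,FS1,FS2}, or with a second-gradient term \cite{F2}. Within linear elasticity, by contrast, Korn's inequality for small jump sets \cite{CCS,CCF} and the relaxation of film and void energies \cite{CF}, which extends \cite{BCS,CS}, are available in all dimensions.

We show that no regularization is needed. Theorem \ref{main} gives compactness and $\Gamma$-convergence for every $d\ge2$, in the \emph{graph case} and in the \emph{free case}, where film atoms may occupy arbitrary sites above the substrate. Apart from a wetting correction on the surface of the substrate, the limit is
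\[
\int_\Omega W(x,e(u))\,dx+\gamma_\ff\int_{\partial^*\Omega}\varphi(\nu)\,d\Hd+2\gamma_\ff\int_\Sigma\varphi(\nu)\,d\Hd .
\]
Here $\Omega$ is the region occupied by the crystal and $u$ is the displacement. The set $\Sigma$ is the jump set of $u$ inside $\Omega$, prolonged vertically in the graph case. In the free case we allow film potentials of Lennard-Jones type, which are treated only formally in \cite{KP}. In the graph case we also prove that the minimal energy diverges if $\sqrt\eps\ll|\delta_\eps|\ll1$, as anticipated there.

The proof has two new ingredients. The first is Theorem \ref{rigidity}, a nonlinear interior counterpart of the inequality of Cagnetti, Chambolle and Scardia \cite{CCS}. Integration along segments shows that a nearly isometric map does not increase distances much. The idea of applying this also to the inverse map goes back to John \cite{John} and Kohn \cite{Kohn}; see \cite{CCF,Scott} for related averaging arguments. Our maps are not invertible, and we use a signed sum over preimages instead. The local estimates are then glued on a Whitney covering, in the spirit of \cite{CCI}.

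The rigidity estimate loses a constant factor in the surface term. Moreover, the slicing argument of the linear theory fails, since a row of atoms can shorten by buckling, without breaking. The second ingredient, Lemma \ref{key}, shows that few rows can do so.

As in \cite{KP}, we consider pair interactions and orientation-preserving deformations, and the substrate cannot break. We do not treat the multi-body energies and Dirichlet data of \cite{FKZ2}. Because of the thin holes mentioned above, sets converge in $L^1$, as in \cite{CF,FKZ2}, and not in the Hausdorff distance used in \cite{KP}.

Section 2 describes the models. Section 3 contains the rigidity estimate and compactness. In Section 4 we state the main theorem and prove the lower and upper bounds.

\section{The mathematical setting}

We write $x=(x',x_d)$, $\hat\xi=\xi/|\xi|$, and $\dist A=\dist(A,SO(d))$ for matrices $A$. A \emph{rigid motion} is a map $a(x)=Rx+b$ with $R\in SO(d)$. Affine maps carry the norm $|a|=|\nabla a|+|a(0)|$. By $\Omega^1$, $\Omega^0$ and $\partial^*\Omega$ we denote the points of density one, the points of density zero and the essential boundary of $\Omega$. Its outer normal is $\nu$. We use the theory of $BV$ functions and Caccioppoli partitions as in \cite{AFP}.

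The space $GSBD^2$ of \cite{DM} consists of the generalized special functions of bounded deformation with $e(u)\in L^2$ and $\Hd(J_u)<\infty$. It is stable under multiplication by indicators of sets of finite perimeter, and $J_u$ is rectifiable. We need three further facts.
\begin{itemize}
\item[(G1)] For $\zeta\ne0$ and a.e.\ $x$, the function $t\mapsto\zeta\cdot u(x+t\zeta)$ is in $SBV_{\rm loc}$, has approximate derivative $\zeta\cdot e(u)\zeta$, and jumps only on $J_u$ \cite{DM}.
\item[(G2)] If $u_n\to u$ in measure on a bounded open set and $\|e(u_n)\|_{L^2}+\Hd(J_{u_n})$ is bounded, then $u\in GSBD^2$ \cite{CC}.
\item[(G3)] If $u\in GSBD^2$ on a bounded Lipschitz domain and $\Hd(J_u)=0$, then $u\in H^1$ \cite{CCS}.
\end{itemize}

\subsection{The discrete model}\

\textbf{Reference lattice.} Let $d\ge2$ and let $\mathcal L\subset\R^d$ be a Bravais lattice such that $\mathcal L'=\mathcal L\cap\{x_d=0\}$ has rank $d-1$. We use the cell $Y=Y'\times(-a_0,0]$, where $Y'$ is a fundamental parallelepiped of $\mathcal L'$ and $a_0$ is the distance between horizontal layers. The set of \emph{bonds} $\mathcal N=-\mathcal N$ is a finite set of primitive vectors of $\mathcal L$. We assume that it contains the edge vectors of an $\mathcal L$-periodic triangulation $\mathcal T$ with vertex set $\mathcal L$. Examples are the triangular lattice with nearest neighbors, and the fcc and bcc lattices with first and second neighbors.

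Fix a sublattice $\Pi\subset\mathcal L'$ of rank $d-1$, and let $1/\eps\in\mathbb N$. Set
\[
H=\{x_d>-1\},\quad \mathbb T=\R^{d-1}/\Pi,\quad Q=H/\Pi,\quad \Omega^-=\mathbb T\times(-1,0).
\]
We identify $\Pi$-periodic objects on $H$ with objects on $Q$. Energies and volumes are taken per period.

\textbf{Configurations.} Fix integers $N_\eps$ with $\eps^d|Y|N_\eps\to V>0$. A configuration is a pair $(X,y)$ as follows. The set $X\subset\eps\mathcal L\cap H$ is periodic. It contains all sites $i$ with $i_d\le0$, and $N_\eps$ sites per period with $i_d>0$. The map $y:X\to\R^d$ has $y-\id$ periodic. It is \emph{orientation preserving}: its affine interpolation has $\det\nabla y\ge0$ on every simplex of $\eps\mathcal T$ with all vertices in $X$.

Nothing more is required in the \emph{free case}. In the \emph{graph case} we assume that $\mathcal L$ contains a positive multiple of $e_d$, call the shortest one $\xi_0$, and require $i-\eps\xi_0\in X$ whenever $i\in X$ and $i_d>0$.

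\textbf{The discrete energy.} For $i\in X$ and $\xi\in\mathcal N$ with $i+\eps\xi\in H$, put
\[
s_\xi(i)=\frac{|y(i+\eps\xi)-y(i)|}{\eps|\xi|}-1\quad\text{if }i+\eps\xi\in X,\qquad s_\xi(i)=\infty\quad\text{otherwise.}
\]
Let $\alpha(x)=\ff$ (film) if $x_d>0$, and $\alpha(x)=\su$ (substrate) otherwise. Given $\gamma_\ff,\gamma_\su>0$ and $c_\xi=c_{-\xi}>0$, define $E_\eps=E_\eps^S+E_\eps^{el}$ by
\[
E^S_\eps=\eps^{d-1}\!\!\sum_{s_\xi(i)=\infty}\!\!c_\xi\gamma_{\alpha(i)},\qquad
E^{el}_\eps=\eps^{d-1}\!\!\sum_{s_\xi(i)<\infty}\!\!\Phi^\xi_{\alpha(i)}\big(s_\xi(i)-\delta_\eps\chi_{\{i_d>0\}}\big),
\]
where the sums run over pairs $(i,\xi)$. The potentials $\Phi^\xi_\alpha:\R\to[0,\infty]$ satisfy:
\begin{itemize}
\item[(P1)] $\Phi^\xi_\alpha(s)=\frac12K^\xi_\alpha s^2+o(s^2)$ as $s\to0$, with $K_\alpha^\xi>0$, and $\inf_{|s|\ge t}\Phi^\xi_\alpha(s)>0$ for every $t>0$.
\item[(P2)] As $s\to+\infty$, $\Phi^\xi_\su(s)\to\infty$ and $\liminf\Phi^\xi_\ff(s)\ge c_\xi\gamma_\ff$. In the graph case, also $\Phi_\ff^\xi(s)\to\infty$.
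\end{itemize}
The springs of \cite{KP} correspond to $\Phi^\xi_\alpha(s)=\frac12K_\alpha s^2$ and $c_\xi=1$. In the free case, $\Phi^\xi_\ff$ may be a Lennard-Jones potential of depth $c_\xi\gamma_\ff$, shifted so that its minimum is zero.

\textbf{The configurational space.} Let $\mathbb X$ be the set of pairs $(u,\Omega)$ such that $\Omega\subset Q$ has finite measure and $u:Q\to\R^d$ is measurable and vanishes outside $\Omega$. Convergence in $\mathbb X$ means convergence of $\chi_\Omega$ in $L^1(Q)$ and of $u$ in measure. We identify a configuration with the pair
\[
\Omega_\eps=\bigcup_{i\in X}(i+\eps Y),\qquad u_\eps=\frac{y(i)-i}{\sqrt\eps}\ \text{ on }i+\eps Y,
\]
restricted to $Q$, and set $E_\eps=+\infty$ on all other pairs. We also extend $y$ to $\Omega_\eps$ as a constant on each cell.

\subsection{The limiting model}

Assume that
\begin{equation}\label{mismatch}
\delta_\eps/\sqrt\eps\to\delta\in\R ,
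\end{equation}
and define
\[
W(x,A)=\frac1{2|Y|}\sum_{\xi\in\mathcal N}K^\xi_{\alpha(x)}\big(\hat\xi\cdot A\hat\xi-\delta\chi_{\{x_d>0\}}\big)^2,\qquad
\varphi(\nu)=\frac1{2|Y|}\sum_{\xi\in\mathcal N}c_\xi|\xi\cdot\nu| .
\]
Since $\mathcal N$ contains the edges of a simplex, $W$ is coercive on symmetric matrices and $\varphi$ is a norm. For the triangular lattice, $\varphi$ is the surface tension of \cite{KP}, and $W$ is isotropic with equal Lam\'e coefficients, as it is there. We write $\Per(\Omega)=\int_{\partial^*\Omega\cap Q}\varphi(\nu)\,d\Hd$ and $\Omega^+=\Omega\cap\{x_d>0\}$.

Let $\mathbb X_c$ consist of the pairs in $\mathbb X$ for which $\Omega\supset\Omega^-$ has finite perimeter, $u\in GSBD^2(Q)$, and $u\in H^1(\Omega^-)$. In the graph case we also require $\Omega=\{x_d<h(x')\}$ for some $h\in BV(\mathbb T)$.

In the free case put $\Sigma=J_u\cap\Omega^1$. In the graph case put
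\begin{equation}\label{shadow}
\Sigma=\Omega^1\cap\bigcup_{t\in T}\big((J_u\cap\Omega^1)+te_d\big),
\end{equation}
where the countable set $T\subset[0,\infty)$, $0\in T$, is chosen to maximize $\Hd(\Sigma)$. The union of a maximizing sequence is a maximizer. If the maximum is finite, then $\Sigma$ is unique up to $\Hd$-null sets, and it contains $\Hd$-almost all of $(\Sigma+te_d)\cap\Omega^1$ for each $t\ge0$. This describes the vertical cuts of \cite{CS,CF} in a way that does not depend on null sets.

With $\Gamma=\partial^*\Omega\cup\Sigma$, we define on $\mathbb X_c$
\begin{align*}
E^{el}(u,\Omega)&=\int_\Omega W(x,e(u))\,dx,\\
E^S(u,\Omega)&=\gamma_\ff\Big(\Per(\Omega)+2\int_\Sigma\varphi(\nu)\,d\Hd\Big)\\
&\qquad-(\gamma_\ff-\gamma_\su)_+\,\varphi(e_d)\,\Hd(\Gamma\cap\{x_d=0\}).
\end{align*}
Thus the exposed substrate has surface tension $\gamma_\ff\wedge\gamma_\su$. Let $\mathcal F=E^{el}+E^S$. The limit energy is $E=\mathcal F$ on pairs in $\mathbb X_c$ with $|\Omega^+|=V$, and $E=+\infty$ elsewhere.

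\section{Compactness}

We first prove the rigidity estimate. From it we deduce compactness for maps with jumps, and then for configurations. Our starting point is the following result.

\begin{theorem}[\cite{FJM}, Theorem 3.1]\label{FJM}
For every $v\in H^1(B_r;\R^d)$ there is a rigid motion $a$ with
$\int_{B_r}|\nabla v-\nabla a|^2+r^{-2}|v-a|^2\le C(d)\int_{B_r}\dist^2\nabla v$.
\end{theorem}

We shall also use an elementary inequality. If $a$ is affine and $F\subset B_r$ has measure at least $\tau|B_r|$, then
\begin{equation}\label{affine}
\sup_{B_r}|a|^2+r^2|\nabla a|^2\le C_\tau r^{-d}\int_F|a|^2 .
\end{equation}

\begin{lemma}\label{poincare}
For all $L,\theta>0$ there are $\kappa,C>0$ with the following property. Let $g:\overline{B_2}\to\R^d$ be $L$-Lipschitz, let $N$ be a union of balls whose radii satisfy $\sum r_k^{d-1}\le\kappa$, and let $\mathcal D=\int_{B_2\setminus N}\dist\nabla g$. Then there is a rigid motion $a$ with
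\[
|\{x\in B_1:|g(x)-a(x)|>C\mathcal D\}|\le\theta|B_1| .
\]
\end{lemma}

\begin{proof}
If $\mathcal D\ge\kappa$, the claim holds with $C=(L+1)/\kappa$. So let $\mathcal D<\kappa$. Below, $o(1)$ denotes quantities which tend to zero with $\kappa$, uniformly in $g$ and $N$. Since $\int_{B_2}\dist^2\nabla g\le C\kappa$, Theorem \ref{FJM} and the Lipschitz bound allow us to assume
\[
\|g-\id\|_\infty+\|\nabla g-I\|_{L^2}=o(1).
\]

\emph{Step 1: segments.} Let $B\subset B_2$ be a ball. Suppose that $k\in BV(B;\R^d)$ and a positive measure $\lambda$ satisfy $|D_ek|\le dx+\lambda$ for all unit vectors $e$. For a Borel set $N'$, slicing in direction $e$ gives
\[
\int_{\{p\,:\,[p,p+te]\subset B\setminus N'\}}\big(|k(p+te)-k(p)|-t\big)_+\,dp\le t\lambda(B\setminus N').
\]
Integrating in $t$ and $e$, we get
\begin{equation}\label{segments}
\iint_{\{[p,q]\subset B\setminus N'\}}\big(|k(p)-k(q)|-|p-q|\big)_+\,dp\,dq\le C\lambda(B\setminus N').
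\end{equation}
The pairs in $B\times B$ whose segment meets a given ball of radius $r$ have measure at most $Cr^{d-1}$. Take $k=g$, $\lambda=\dist\nabla g\,dx$ and $N'=N$. We find that $(|g(x)-g(z)|-|x-z|)_+$ has integral at most $C\mathcal D$ outside a set of pairs of measure $o(1)$.

\emph{Step 2: a substitute for the inverse.} On $B=B_{3/2}$ the map $g$ has degree one, so $g_\#(\det\nabla g\,dx)=dp$ there. For a.e.\ $p\in B$ define
\[
k(p)=\sum_{x\in g^{-1}(p)}x\operatorname{sgn}\det\nabla g(x).
\]
For $\phi\in C_c^\infty(B)$, the area formula and Piola's identity give
\begin{align*}
\int k_i\,\partial_j\phi\,dp&=\int x_i\,(\partial_j\phi)(g)\det\nabla g\,dx\\
&=\int x_i\sum_l(\operatorname{cof}\nabla g)_{jl}\,\partial_l(\phi\circ g)\,dx
=-\int(\operatorname{cof}\nabla g)_{ji}\,\phi(g)\,dx .
\end{align*}
Thus $D_ek=g_\#((\operatorname{cof}\nabla g)^Te\,dx)$. The function $|(\operatorname{cof}A)^Te|-\det A$ is locally Lipschitz and vanishes on $SO(d)$. Hence
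\[
|D_ek|\le dp+\lambda,\qquad\lambda=Cg_\#(\dist\nabla g\,dx).
\]
Cover $g(N\cap \overline{B_2})$ by a union $N'$ of balls of radii $2Lr_k$. Then $\lambda(B\setminus N')\le C\mathcal D$, and \eqref{segments} applies to $k$.

Let $n(p)=\#g^{-1}(p)\ge1$. Then $\int_B(n-1)\le2\int(\det\nabla g)_-=o(1)$, so $\int_{B\cap\{n\ge2\}}n=o(1)$. By the area formula, the set
\[
F=\{x\in B_1:\det\nabla g(x)\ge\tfrac12,\ n(g(x))=1\}
\]
satisfies $|B_1\setminus F|=o(1)$. On $F$ we have $k\circ g=\id$, and $g_\#(\chi_F\,dx)\le2\,dp$. Substitute $p=g(x)$ and $q=g(z)$ in \eqref{segments}, and combine with Step 1. It follows that
\[
\Delta(x,z)=\big||g(x)-g(z)|-|x-z|\big|
\]
has integral at most $C\mathcal D$ outside a subset of $B_1\times B_1$ of measure $o(1)$.

\emph{Step 3: the rigid motion.} The set $\{\Delta>t\mathcal D\}$ has measure at most $o(1)+C/t$. Take $t$ large and $\kappa$ small. By Fubini's theorem there are points $x_0,\dots,x_d$, close to the vertices of a fixed simplex in $B_1$, such that $\Delta(x_i,x_j)\le t\mathcal D$ and such that $\max_i\Delta(x,x_i)\le t\mathcal D$ for $x$ outside a set of measure $\theta|B_1|$.

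The affine map which interpolates $g$ at these points has a gradient $A$ with $|A^TA-I|\le C\mathcal D$. Also $\det A>0$, because $g$ is close to the identity. After composing with a rigid motion we therefore have $|g(x_i)-x_i|\le C\mathcal D$. For $x$ as above this gives $\big||g(x)-x_i|^2-|x-x_i|^2\big|\le C\mathcal D$. Subtracting the expression for $i=0$, we obtain $|(g(x)-x)\cdot(x_i-x_0)|\le C\mathcal D$ for all $i$.
\end{proof}

\begin{theorem}[Rigidity]\label{rigidity}
For every $M$ there are $\eta,C>0$, depending only on $d$ and $M$, with the following property. Let $y\in SBV(B_{10r};\R^d)$ satisfy $|\nabla y|\le M$ and $\Hd(J_y)<\infty$. Set
\[
\omega=\{x:\Hd(J_y\cap B_s(x))>\eta s^{d-1}\text{ for some }s>0\}.
\]
Then there are $v\in H^1(B_r;\R^d)$, with $v=y$ a.e.\ in $B_r\setminus\omega$, and a rigid motion $a$ such that
\[
\int_{B_r}|\nabla v-\nabla a|^2+r^{-2}|v-a|^2\le C\int_{B_{10r}}\dist^2\nabla y .
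\]
The set $\omega$ is contained in a union of balls with perimeter at most $C\Hd(J_y)$ and volume at most $C\Hd(J_y)^{d/(d-1)}$.
\end{theorem}

\begin{proof}
The last assertion follows from Vitali's covering lemma. Let $r=1$ and $\mu=\Hd\llcorner J_y$. Write $\omega_t$ for the set $\omega$ with threshold $t$ in place of $\eta$.

\emph{Step 1: a Lipschitz map.} By the Poincar\'e inequality in $SBV$ \cite[Theorem 4.14 and Remark 4.15]{AFP}, there is $\eta_0(d)>0$ with the following property. If $B_s(x)\subset B_{10}$ and $\mu(B_s(x))\le\eta_0s^{d-1}$, then for some vector $m(x,s)$ we have $|y-m(x,s)|\le Cs$ outside a fraction $4^{-d-1}$ of $B_s(x)$.

Let $x,z\in B_2\setminus\omega_{\eta_0}$ be Lebesgue points. Then $|m(x,s)-m(x,s/2)|\le Cs$, so $|m(x,s)-y(x)|\le Cs$. For $s=|x-z|$ we also have $|m(x,2s)-m(z,s)|\le Cs$. Hence $y$ agrees a.e.\ on $B_2\setminus\omega_{\eta_0}$ with an $L$-Lipschitz map $g:\R^d\to\R^d$, where $L=L(d,M)$.

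\emph{Step 2: a covering.} For $\eta_1\le3^{1-d}\eta_0$, to be chosen, define
\[
\varrho(x)=0\vee\sup\{s-|x-z|:\mu(B_s(z))>\eta_1s^{d-1}\},\qquad O=\{\varrho>0\}.
\]
The function $\varrho$ is finite and $1$-Lipschitz, and $\mu(B_s(x))\le\eta_1s^{d-1}$ for $s>\varrho(x)$. With $\eta=2^{1-d}\eta_1$ we have $\omega_{\eta_0}\subset O\subset\omega$. If $B_1\subset O$, take $v=a=\id$. Otherwise $\varrho\le2$ on $B_1$.

Choose a maximal family of points $x_i\in O\cap B_1$ such that the balls $B(x_i,\varrho_i/100)$ are disjoint, where $\varrho_i=\varrho(x_i)$. The balls $B(x_i,\varrho_i/40)$ cover $O\cap B_1$. Let $(\phi_i)$ be a partition of unity on this set, with $\phi_i$ supported in $B(x_i,\varrho_i/20)$ and $|\nabla\phi_i|\le C/\varrho_i$. Put $B^i=B(x_i,\varrho_i/4)$. The doubled balls $2B^i$ lie in $B_2$ and have bounded overlap.

If $z\in2B^i$ and $\mu(B_s(z))>\eta_0s^{d-1}$, then $\eta_0s^{d-1}<\eta_1(s+2\varrho_i)^{d-1}$, so $s<\varrho_i$. By Vitali's lemma, $\omega_{\eta_0}\cap2B^i$ is covered by balls with
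\[
\sum r_k^{d-1}\le C\mu(B(x_i,2\varrho_i))\le C\eta_1\varrho_i^{d-1}.
\]
Fix a small $\theta(d)$, and then $\eta_1$ so small that Lemma \ref{poincare} applies in $2B^i$ after scaling. We obtain rigid motions $a_i$ such that, outside a fraction $\theta$ of $B^i$,
\[
|g-a_i|\le C\varrho_i\mathcal D_i,\qquad\mathcal D_i=\varrho_i^{-d}\int_{2B^i}\dist\nabla y\le C .
\]

\emph{Step 3: gluing.} Write $i\sim j$ if the supports of $\phi_i$ and $\phi_j$ meet. In that case $B(x_i,\varrho_i/20)\subset B^i\cap B^j$, and \eqref{affine} gives
\[
\sup_{B^i}|a_i-a_j|+\varrho_i|\nabla a_i-\nabla a_j|\le C\varrho_i(\mathcal D_i+\mathcal D_j).
\]
Set $v=\sum\phi_ia_i$ on $O\cap B_1$ and $v=g$ on $B_1\setminus O$. On the support of $\phi_i$ we have $|\nabla v-\nabla a_i|\le C\sum_{j\sim i}\mathcal D_j$. Moreover $|v-g|\le C\varrho$. Hence $v$ is Lipschitz on $B_1$, and
\[
\int_{B_1}\dist^2\nabla v\le\int_{B_1\setminus O}\dist^2\nabla y+C\sum_i\varrho_i^d\mathcal D_i^2\le C\int_{B_2}\dist^2\nabla y .
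\]
Theorem \ref{FJM} concludes the proof.
\end{proof}

Let $U\subset\R^d$ be open and let $\sigma_n\to0$. We say that maps $y_n\in SBV_{\rm loc}$, defined near each compact subset of $U$ for large $n$, satisfy (H) if $|\nabla y_n|\le M$ for some $M$ and the measures
\[
m_n=\Hd\llcorner J_{y_n}+\sigma_n^{-2}\dist^2\nabla y_n\,dx
\]
are locally uniformly bounded in $U$. The next result is a nonlinear analogue of the compactness theorems in \cite{CC,CC2}.

\begin{proposition}\label{continuum}
Assume \textup{(H)}. Along a subsequence there are a partition $(P_j)$ of $U$ with locally finite total perimeter, rigid motions $a_n^j$, and $u\in GSBD^2_{\rm loc}(U)$ such that the maps $u_n^j=((a_n^j)^{-1}\circ y_n-\id)/\sigma_n$ satisfy the following.
\begin{itemize}
\item[(a)] $|a^j_n-a^k_n|/\sigma_n\to\infty$ for $j\ne k$.
\item[(b)] Up to a null set, $P_j$ is a countable union of sets $F$ with this property: $F$ lies in a ball $B$, and there are $w_n\rightharpoonup w$ in $H^1(B)$ with $w=u$ on $F$ and $|F\cap\{w_n\ne u_n^j\}|\to0$.
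\end{itemize}
In particular, $u_n^j\to u$ and $\nabla y_n-\nabla a_n^j\to0$ locally in measure on $P_j$. Each sequence $a_n^j$ may be changed by $O(\sigma_n)$, at the price of a further subsequence and a different $u$.
\end{proposition}

\begin{proof}
We extract subsequences diagonally without further mention. Let $m$ be the weak$^*$ limit of $m_n$. Consider balls $B$ with rational center and radius $r$ such that $10B\Subset U$, and put $m_B=m(\overline{10B})$. Theorem \ref{rigidity} gives $v_n^B$, $a_n^B$ and exceptional sets of bounded perimeter. Their complements in $B$ converge in measure to a set $F_B$ with
\begin{equation}\label{FB}
|B\setminus F_B|\le Cm_B^{d/(d-1)} .
\end{equation}

We may assume that $|a_n^B-a_n^{B'}|/\sigma_n$ converges in $[0,\infty]$ for all $B,B'$. Call $B$ and $B'$ equivalent if the limit is finite. By \eqref{affine} this holds whenever $|F_B\cap F_{B'}|>0$. For each class $j$, let $P_j$ be the union of its sets $F_B$. Let $a_n^j$ be any rigid motions within $O(\sigma_n)$ of those of the class.

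For $B$ in class $j$, the maps $((a^j_n)^{-1}\circ v_n^B-\id)/\sigma_n$ converge weakly in $H^1(B)$. This defines $u$ on $P_j$ and gives (a) and (b). The maps $((a_n^j)^{-1}\circ a_n^B-\id)/\sigma_n$ converge to an affine map $A_B$ with skew gradient, and
\begin{equation}\label{AB}
\int_{F_B}|u-A_B|^2\le Cr^2m_B .
\end{equation}

Now cover a neighborhood of $U'\Subset U$ by a grid of cubes $q$ of small rational side $r$. Let $B_q$ be the concentric balls of radius $2dr$. Call $q$ good if $m_{B_q}\le cr^{d-1}$, where $c$ is so small that \eqref{FB} gives $|B_q\setminus F_{B_q}|\le|q|/4$. Let $Z_r$ be the union of the other cubes and their neighbors. Its perimeter is bounded, and by \eqref{FB}
\[
|Z_r|+\sum_{q\text{ good}}|B_q\setminus F_{B_q}|\le Cr .
\]
Thus the $P_j$ cover almost all of $U'$. Neighboring good cubes have equivalent balls. Grouping the cubes outside $Z_r$ by class therefore gives partitions of bounded total perimeter, which converge to $(P_j)$ as $r\to0$. So $(P_j)$ has finite total perimeter in $U'$.

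Finally, let $(\phi_q)$ be a partition of unity subordinate to the cubes $2q$, with $|\nabla\phi_q|\le C/r$. Set $u_r=\sum\phi_qA_{B_q}$ outside $Z_r$, and $u_r=0$ on $Z_r$. By \eqref{AB} and \eqref{affine}, neighboring good cubes satisfy $\int_q|A_{B_q}-A_{B_{q'}}|^2\le Cr^2(m_{B_q}+m_{B_{q'}})$. Hence $e(u_r)$ is bounded in $L^2(U')$ and $u_r\to u$ in measure. We conclude by (G2).
\end{proof}

\textbf{Interpolation.} Let $\sqrt{\eps_n}\le\sigma_n\to0$. We say that orientation-preserving pairs $(X_n,y_n)$ on $\eps_n\mathcal L$ satisfy (D) in $U$ if the measures
\[
\lambda_n(B)=\eps_n^{d-1}\#\{(i,\xi):i\in B,\ s_\xi(i)>1\}+\frac{\eps_n^d}{\sigma_n^2}\sum_{i\in B,\ s_\xi(i)\le1}s_\xi(i)^2
\]
are locally uniformly bounded in $U$. No periodicity is required here.

Fix $M\ge1$ and a half-open parallelepiped $\hat Y$ spanned by a basis of $\mathcal L$. Call $(i,\xi)$ \emph{broken} if $s_\xi(i)>M$; this includes missing bonds. Call an atom \emph{regular} if no broken pair starts within distance $r_*\eps_n$ of it. The edge graph of $\mathcal T$ is connected. So we can fix $r_*$ so large that all sites within a prescribed multiple of $\eps_n$ from a regular atom are occupied. We take this multiple large compared with the cells, the simplices and the bonds.

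Define $\hat y_n$ on the cell $i+\eps_n\hat Y$ as follows. It is the piecewise affine interpolation of $y_n$ if $i$ is regular, it is $y_n(i)+x-i$ if $i$ is an irregular atom, and it is $x$ if $i\notin X_n$. Then $\nabla\hat y_n$ is bounded, and $\hat y_n$ jumps only on the boundaries of irregular cells. Locally there are $O(\eps_n^{1-d})$ such cells.

If $\det A\ge0$, then $\dist A\le|A^TA-I|\le C\sum_\xi\big||A\hat\xi|^2-1\big|$, where $\xi$ runs over the edges of a simplex. Hence (D) implies (H) for $\hat y_n$, and $m_n(B)$ is at most a constant times the $\lambda_n$-measure of a $C\eps_n$-neighborhood of $B$. Likewise, the sets $\Omega_n$ have locally bounded perimeter. Outside a set of locally $O(\eps_n)$ measure, $\Omega_n$ agrees with the union of the occupied $\hat Y$-cells, and $|\hat y_n-y_n|\le C\eps_n=o(\sigma_n)$ on it. So the limits in the next definition are unchanged if $y_n$ is replaced by any of these interpolations.

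\begin{definition}\label{piecewise}
Let $(P_j)$ be a partition of $U$ with locally finite total perimeter, let $a^j_n$ be rigid motions satisfying Proposition \ref{continuum}(a), and let $u\in GSBD^2_{\rm loc}(U)$. We say that $(X_n,y_n)$ \emph{converges piecewise} to $(u,\Omega)$ at scale $\sigma_n$ if $\chi_{\Omega_n}\to\chi_\Omega$ in $L^1_{\rm loc}(U)$ and
\[
\big((a^j_n)^{-1}\circ y_n-\id\big)/\sigma_n\to u\quad\text{locally in measure on }\Omega\cap P_j
\]
for all $j$. We then set $S=\Omega^1\cap\big(J_u\cup\bigcup_j\partial^*P_j\big)$.
\end{definition}

\begin{proposition}[Compactness]\label{compact}
Let $\sqrt\eps\le\sigma_\eps\to0$ and $\delta_\eps=O(\sigma_\eps)$. Configurations with bounded energy satisfy \textup{(D)} in $H$. A subsequence converges piecewise to a periodic pair $(u,\Omega)$ with $u=0$ outside $\Omega$, and the following hold.
\begin{itemize}
\item[(i)] If $P_j$ is invariant under $\Pi$, then $a^j_\eps$ is a translation.
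\item[(ii)] Let $z^\xi_\eps=s_\xi(i)/\sigma_\eps$ on $i+\eps Y$ if $i\in X_\eps$ and $|s_\xi(i)|\le\sqrt{\sigma_\eps}$, and let $z^\xi_\eps=0$ elsewhere. Then $z_\eps^\xi\rightharpoonup\chi_\Omega\,\hat\xi\cdot e(u)\hat\xi$ in $L^2_{\rm loc}(H)$.
\item[(iii)] In the graph case, $\Omega$ is a subgraph and $\chi_{\Omega_\eps}\to\chi_\Omega$ in $L^1(Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition (D) follows from $\Phi_\alpha^\xi(s)\ge c\min\{s^2,1\}$. Piecewise convergence follows from the perimeter bound and Proposition \ref{continuum}, after multiplying $u$ by $\chi_\Omega$.

\emph{Periodicity and} (i). The maps $(\hat y_\eps-a^j_\eps)/\sigma_\eps$ are locally bounded in measure on $P_j$, and tend to infinity in measure elsewhere. Since $\hat y_\eps-\id$ is periodic, $P_j+p$ is again a piece for $p\in\Pi$. Its rigid motions are within $O(\sigma_\eps)$ of $a^j_\eps(\cdot-p)+p$. If $P_j+p=P_j$, this gives $|\nabla a^j_\eps\,p-p|=O(\sigma_\eps)$. Such vectors $p$ span a proper subspace. After a change of order $\sigma_\eps$, the rotation $\nabla a^j_\eps$ fixes this subspace pointwise. Make this change for one piece in each orbit, and use $a_\eps^j(\cdot-p)+p$ on $P_j+p$. Then $u$ is periodic and (i) holds.

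(ii) The functions $z^\xi_\eps$ are bounded in $L^2_{\rm loc}$ and vanish outside $\Omega_\eps$. They have the same weak limits as the piecewise affine interpolations $\tilde z_\eps$ of their nodal values. Take $F$, $w_\eps$, $w$ as in Proposition \ref{continuum}(b), and intersect $F$ with $\Omega$. Let $D_\eps v=(v(\cdot+\eps\xi)-v)/(\eps|\xi|)$. Then
\[
D_\eps w_\eps\rightharpoonup\nabla w\,\hat\xi\ \text{ in }L^2_{\rm loc}(B),\qquad|F\cap\{D_\eps w_\eps\ne D_\eps u^j_\eps\}|\to0 .
\]
Up to vanishing measure, $F$ is covered by simplices which have three quarters of their volume in $F$ and near which all sites are regular atoms. On such a simplex $D_\eps u_\eps^j$ is affine, and at its vertices
\[
s_\xi(i)=|\hat\xi+\sigma_\eps D_\eps u_\eps^j(i)|-1 .
\]
If $|D_\eps u_\eps^j|>\sigma_\eps^{-1/4}$ at a vertex, then $|D_\eps u^j_\eps|\ge c\sigma_\eps^{-1/4}$ on half of the simplex. These simplices therefore have vanishing total volume. On the others, $|\tilde z_\eps-\hat\xi\cdot D_\eps u^j_\eps|\le C\sqrt{\sigma_\eps}$. Hence $\tilde z_\eps-\hat\xi\cdot D_\eps w_\eps\to0$ in measure on $F$. Since $e(w)=e(u)$ a.e.\ on $F$, (ii) follows.

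(iii) The limit is stable under downward translations, so it is a subgraph. The graph constraint also gives $|\Omega_\eps\cap\{k<x_d<k+1\}|\le C/k$ for $k\ge1$. For large $k$, the relative isoperimetric inequality bounds this volume by $Ck^{-1/d}$ times the perimeter of $\Omega_\eps$ in the same slab. The total perimeter is bounded by the energy. Summing, we get $|\Omega_\eps\cap\{x_d>k\}|\le Ck^{-1/d}$.
\end{proof}

\section{Asymptotic analysis}

\begin{theorem}[Main Theorem]\label{main}
Let $d\ge2$ and assume \textup{(P1)} and \textup{(P2)}.
\begin{itemize}
\item[(i)] Under \eqref{mismatch}, $E_\eps$ $\Gamma$-converges to $E$ in $\mathbb X$, both in the graph case and in the free case.
\item[(ii)] Under \eqref{mismatch}, every sequence of configurations with bounded energy has a subsequence which converges piecewise, at scale $\sqrt\eps$, to some $(u,\Omega)\in\mathbb X_c$ with $\mathcal F(u,\Omega)\le\liminf E_\eps$. In the graph case the subsequence converges in $\mathbb X$ after adding constants to the deformations. In that case $\inf E_\eps\to\min E$, and almost minimizers converge, up to translations and subsequences, to minimizers of $E$.
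\item[(iii)] In the graph case, if $\delta_\eps\to0$ and $|\delta_\eps|/\sqrt\eps\to\infty$, then $\inf E_\eps\to\infty$.
\end{itemize}
\end{theorem}

In the free case the partition in (ii) cannot be avoided, since detached parts of the film can move rigidly at no cost.

\begin{proof}
The compactness and the inequality in (ii) follow from Propositions \ref{compact}, \ref{surface} and \ref{elastic}. Here $u\in H^1(\Omega^-)$ by (G3).

Suppose that a sequence with bounded energy converges in $\mathbb X$. Then every piece meeting $\Omega$ has $|a^j_\eps-\id|=O(\sqrt\eps)$. So there is only one such piece, and we may take $a_\eps^j=\id$. This gives the lower bound in (i). The upper bound is Proposition \ref{upper}. The assertions on minimizers are standard consequences, and (iii) is proved in Section \ref{large}.
\end{proof}

\subsection{Lower bound}

For a deformation $y$ with bounded gradient, the function $f=x_d-y\cdot e_d$ measures the shortening of vertical lines. Expanding $|\nabla y^Te_d|^2=|e_d-\nabla f|^2$, we find
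\begin{equation}\label{eikonal}
\partial_df\ge-\dist\nabla y,\qquad|\partial_df|\le\tfrac12|\nabla f|^2+C_0\dist\nabla y .
\end{equation}
The quadratic term accounts for buckling. We show that it is negligible on most unbroken lines.

\begin{lemma}\label{key}
Assume \textup{(H)} and put $f_n=x_d-y_n\cdot e_d$. Let $D\subset\R^{d-1}$ be a cube, and let $I'\Subset I$ be open intervals with $D\times I\Subset U$. Let $G_n\subset D$ be measurable sets such that, uniformly for $x'\in G_n$,
\[
\|f_n(x',\cdot)\|_{L^\infty(I)}\le L\sigma_n,\qquad\sum_{t\in I}\big|[y_n](x',t)\big|=o(\sigma_n).
\]
Then $\chi_{G_n}\sigma_n^{-1}\int_{I'}|\nabla f_n(\cdot,t)|^2\,dt\to0$ in measure on $D$.
\end{lemma}

\begin{proof}
Choose $D\times I\Subset U'\Subset U$, restrict $m_n$ to $U'$, and fix $\tau\in(0,1)$. Let $G_n'$ be the set of $x'\in G_n$ such that
\begin{equation}\label{goodlines}
m_n(B_s(x')\times\R)\le s^{d-1}/\tau,\qquad|G_n\cap q'|\ge\tau|q'|
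\end{equation}
for all $s>0$ and all dyadic cubes $q'\ni x'$ of side at most one. The weak maximal inequality, and a decomposition into maximal dyadic cubes, give $|G_n\setminus G_n'|\le C\tau$. So it suffices to prove
\begin{equation}\label{goal}
\int_{G_n'\times I'}|\nabla f_n|^2=o(\sigma_n).
\end{equation}

\emph{Step 1: decomposition by scale.} Let $r_0\in(0,1)$ be smaller than the distances from $I'$ to $\partial I$ and from $D\times I$ to $\partial U'$. For $\eta'\le\eta$, to be chosen depending on $\tau$, set
\[
r_n(x)=\sup\{r\le r_0:\Hd(J_{y_n}\cap B_s(x))\le\eta's^{d-1}\text{ for all }s\le r\}.
\]
This is positive a.e. For dyadic $\ell$, let
\[
Z_\ell=\{x\in G_n'\times I':20d\ell\le r_n(x)<40d\ell\},
\]
and let $\mathcal Q_\ell$ be the family of dyadic cubes of side $\ell$ meeting $Z_\ell$. If $40d\ell\le r_0$, each such cube has jump area at least $c\eta'\ell^{d-1}$ within distance $C\ell$. Hence in all cases $\#\mathcal Q_\ell\le C_\tau\ell^{1-d}$.

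For $q\in\mathcal Q_\ell$, let $B_q$ be the concentric ball of radius $d\ell$. The jump area in $10B_q$ is at most $\eta'(20d\ell)^{d-1}$. Apply Theorem \ref{rigidity} in $10B_q$, obtaining $\omega$ and $a$. By the definition of $r_n$, the set $\omega$ does not meet $Z_\ell\cap q$. For small $\eta'$ we also have $|\omega|\le\tau|q|/2$. By \eqref{goodlines}, $|f_n|\le L\sigma_n$ on a subset of $q\setminus\omega$ of measure at least $\tau|q|/2$. Applying \eqref{affine} to $x_d-a\cdot e_d$ on this subset, we get
\[
\int_{Z_\ell\cap q}|\nabla f_n|^2\le2\int_{q\setminus\omega}|\nabla y_n-\nabla a|^2+2|q|\,|e_d-\nabla a^Te_d|^2
\le C_\tau\sigma_n^2\big(m_n(10B_q)+\ell^{d-2}\big).
\]
Sum over $q$, and use also $|Z_\ell|\le C_\tau\ell$. This gives
\[
\int_{Z_\ell}|\nabla f_n|^2\le C_\tau\min\{\ell,\sigma_n^2/\ell\}.
\]
The scales outside $[\sigma_n/\Lambda,\Lambda\sigma_n]$ thus contribute at most $C_\tau\sigma_n/\Lambda$ to \eqref{goal}. For fixed $\Lambda$, the remaining scales involve $O(\sigma_n^{1-d})$ cubes. It is therefore enough to prove that, for every choice of $x_n\in G_n'\times I'$,
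\begin{equation}\label{middle}
\sigma_n^{-d}\int_{x_n+\sigma_n[-\Lambda,\Lambda]^d}\chi_{G_n}(x')|\nabla f_n|^2\,dx\to0 .
\end{equation}

\emph{Step 2: the scale $\sigma_n$.} Let $\tilde y_n(x)=(y_n(x_n+\sigma_nx)-x_n)/\sigma_n$, and let $\tilde G_n$ and $\tilde f_n$ be the corresponding rescalings. By \eqref{goodlines}, $\tilde y_n$ satisfies (H) in $\R^d$ with $\sqrt{\sigma_n}$ in place of $\sigma_n$. Apply Proposition \ref{continuum}. Along a subsequence, $\nabla a^j_n\to R_j$, and $\tilde y_n-a_n^j\to0$ and $\nabla\tilde y_n\to R_j$ a.e.\ on $P_j$. We may also assume that each difference $a_n^j-a_n^k$ either converges or tends to infinity at every point.

If $R_j\ne R_k$, then $R_j-R_k$ has rank at least two. So the zero set of a finite limit of $a^j_n-a^k_n$ has dimension at most $d-2$. Almost every vertical line misses all these zero sets. Almost every vertical line is also divided by $(P_j)$ into locally finitely many intervals, on which the above convergences hold a.e.

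Consider such a line, and suppose that it lies over a point of $\tilde G_n$ for infinitely many $n$. Along these $n$ the total jump of $\tilde y_n$ on the line tends to zero. Hence $a_n^j-a_n^k\to0$ at a common endpoint of intervals belonging to $P_j$ and $P_k$, which forces $R_j=R_k$. So a single rotation $R$ occurs on the whole line, and $\partial_d\tilde f_n\to1-e_d\cdot Re_d$ on it. Since $|\tilde f_n|\le L$ on arbitrarily long intervals, $Re_d=e_d$. Therefore $\nabla\tilde f_n\to e_d-R^Te_d=0$ a.e.\ on the line, along these $n$.

We have shown that $\chi_{\tilde G_n}|\nabla\tilde f_n|^2\to0$ a.e. Dominated convergence gives \eqref{middle} along a subsequence of any given subsequence, and hence along the whole sequence.
\end{proof}

\begin{proposition}\label{count}
Assume \textup{(D)}, and let $(X_n,y_n)$ converge piecewise to $(u,\Omega)$. Fix $\xi\in\mathcal N$ and $M\ge1$. Let $\beta$ be a weak$^*$ limit of the measures
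$\beta_n(B)=\eps_n^{d-1}\#\{i\in X_n\cap B:s_\xi(i)>M\}$. Then
\[
|Y|\,\beta\ge(\xi\cdot\nu)_+\Hd\llcorner\partial^*\Omega+|\xi\cdot\nu|\,\Hd\llcorner S .
\]
\end{proposition}

\begin{proof}
The function $\chi_{\Omega_n}-\chi_{\Omega_n}(\cdot+\eps_n\xi)$ is positive only on cells with $s_\xi(i)=\infty$. Dividing by $\eps_n$ and passing to the limit gives $|Y|\beta\ge-D_\xi\chi_\Omega$. This proves the bound on $\partial^*\Omega$.

To treat $S$, use the interpolation $\hat y_n$ for a cell $\hat Y$ which has $\xi$ as an edge. This is possible because $\xi$ is primitive. We pass to subsequences freely, and let $\lambda$ be the weak$^*$ limit of $\lambda_n$.

\emph{Step 1: normalization.} We claim that for $\Hd$-a.e.\ $x_0\in S$ there are rigid motions $a_n$, numbers $\sigma_n'\ge\sigma_n$, and a set $F\subset\Omega$ of density one at $x_0$, such that
\[
(a_n^{-1}\circ\hat y_n-\id)/\sigma_n'\to w\quad\text{a.e.\ on }F,
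\]
where $w$ has different approximate limits $w^\pm$ on the two sides of $S$ at $x_0$.

At points of $J_u\cap P_j^1$, take $a_n=a_n^j$ and $\sigma'_n=\sigma_n$. At almost every other point of $S$, two pieces $P_j$ and $P_k$ meet. There take $a_n=a_n^j$ and $\sigma_n'=|a_n^j-a_n^k|\gg\sigma_n$. Then $w=0$ on $P_j$. On $P_k$, $w$ is the affine map $\lim((a_n^j)^{-1}\circ a_n^k-\id)/\sigma'_n$. It has norm one, and its gradient is skew or a multiple of $R-I$ with $R\in SO(d)$. Such a gradient cannot have rank one, so this affine map vanishes only on an $\Hd$-null set. The claim follows. We may assume that $\sigma'_n$ tends to zero or stays away from zero.

Choose $x_0$ also so that the $(d-1)$-dimensional blow-ups of $\beta$ and $\lambda$ are $\theta_\beta\Hd\llcorner\nu^\perp$ and $\theta_\lambda\Hd\llcorner\nu^\perp$. Here $\theta_\beta,\theta_\lambda<\infty$ are their densities with respect to $\Hd\llcorner S$. We must show that $|Y|\theta_\beta\ge|\xi\cdot\nu|$, and may assume $\xi\cdot\nu>0$. Take a unit vector $\zeta$ close to $\hat\xi$ with
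\[
\theta:=|\zeta\cdot(w^+-w^-)|>0 .
\]
For the rest of the proof, change coordinates so that $x_0=0$, $\zeta=e_d$ and $a_n=\id$. Put $f_n=x_d-\hat y_n\cdot e_d$.

\emph{Step 2: most lines are blocked.} Let $D=(-\rho/2,\rho/2)^{d-1}$ and $C_\rho=\overline D\times[-3T\rho,3T\rho]$. Here $T$ is so large that $|x_d|<T\rho$ on $\nu^\perp\cap C_\rho$. By Fubini's theorem we can choose heights
\[
-3T\rho<t_1<t_2<-T\rho,\qquad T\rho<t_3<t_4<3T\rho
\]
such that condition (1) below fails only on a set of $x'\in D$ whose measure is $o(\rho^{d-1})$, when first $n\to\infty$ and then $\rho\to0$.
\begin{itemize}
\item[(1)] The point $(x',t_1)$ lies in an occupied cell. The value $-f_n(x',t_k)/\sigma_n'$ is within $\theta/4$ of $\zeta\cdot w^-$ for $k=1,2$, and of $\zeta\cdot w^+$ for $k=3,4$.
\item[(2)] On $\{x'\}\times(t_1,t_4)$ the map $\hat y_n$ has at most $\eps_n^{-1/4}$ jumps, and $C_0\int\dist\nabla\hat y_n\le\theta\sigma_n'/4$.
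\end{itemize}
The same is true of (2). Indeed, the jump area is bounded, and Cauchy--Schwarz gives $\int_{C_\rho}\dist\nabla\hat y_n\le C\sigma_n\rho^{d-1/2}$ for large $n$.

Call a face \emph{blocking} if it is a face of an irregular cell parallel to $\xi$, or if it separates the cells of $i$ and $i+\eps_n\xi$ for a broken pair $(i,\xi)$. Let $G_n$ be the set of $x'$ which satisfy (1) and (2) and whose segment meets no blocking face. Since $\zeta$ is close to $\hat\xi$, such a segment crosses the faces transversal to $\xi$ in the forward direction. So it stays in occupied cells, and each jump on it has size at most $C\eps_n$. Its total jump is at most $C\eps_n^{3/4}=o(\sigma_n)$.

We claim that $|G_n|\to0$ if $\rho$ is small. By (1),
\[
|f_n(x',t_3)-f_n(x',t_2)|\ge\theta\sigma_n'/2\quad\text{on }G_n .
\]
The left side is at most $CT\rho+o(1)$. If $\sigma_n'$ stays away from zero, $G_n$ is therefore eventually empty. Now let $\sigma_n'\to0$. The first inequality in \eqref{eikonal}, together with (1) and (2), gives $|f_n|\le L\sigma_n'$ on $G_n\times(t_1,t_4)$. The second gives
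\[
\int_{t_2}^{t_3}|\nabla f_n(x',t)|^2\,dt\ge(\theta/2-o(1))\,\sigma_n'\quad\text{on }G_n .
\]
Lemma \ref{key}, applied at scale $\sigma_n'$, proves the claim.

\emph{Step 3: counting.} Projected along $\hat\xi$, a face transversal to $\xi$ has area $\eps_n^{d-1}|Y|/|\xi|$, and the other faces have area zero. Projecting along $\zeta$ changes each area by at most $C|\zeta-\hat\xi|\eps_n^{d-1}$. By Step 2,
\[
(1-o(1))\rho^{d-1}\le\frac{|Y|}{|\xi|}\beta(C_\rho)+C|\zeta-\hat\xi|\,\lambda(C_\rho).
\]
As $\rho\to0$ this gives $\zeta\cdot\nu\le|Y|\theta_\beta/|\xi|+C|\zeta-\hat\xi|\theta_\lambda$. Finally let $\zeta\to\hat\xi$.
\end{proof}

\begin{proposition}[Surface energy]\label{surface}
In the situation of Proposition \ref{compact}, we have $\Hd(S\cap\Omega^-)=0$ and $\liminf E_\eps\ge E^S(u,\Omega)$. The inequality remains true if only pairs with $s_\xi(i)>1$ are counted in $E_\eps$. In the graph case, almost every vertical line misses $S$, and $\Omega$ lies in a single piece, whose rigid motions are translations.
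\end{proposition}

\begin{proof}
A broken pair in the interior of the substrate is a bond with $M<s_\xi(i)<\infty$. By (P2), $\eps^{d-1}$ times the number of such pairs tends to zero as $M\to\infty$, uniformly in $\eps$. So Proposition \ref{count} gives $\Hd(S\cap\Omega^-)=0$. In particular, the substrate lies in one piece, which is invariant under $\Pi$.

In the graph case the overstretched bonds of the film are negligible in the same sense. We use the translation argument of \cite{CS,CF}. Given $t\ge0$, choose $t_\eps\to t$ with $t_\eps e_d\in\eps\mathbb N\xi_0$. By the graph constraint, $y_\eps(\cdot-t_\eps e_d)$ is defined on $X_\eps\cap\{x_d>t-\frac12\}$. It satisfies (D) there and converges piecewise, with translated partition and displacement. Its missing bonds are those of $X_\eps$, and its overstretched bonds are again negligible. Apply Proposition \ref{count} to it and let $M\to\infty$. We find that the missing bonds of $X_\eps$ alone have limiting density at least $|\xi\cdot\nu|/|Y|$ on $(S+te_d)\cap\Omega^1$.

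Consequently, in the graph case, the inequality of Proposition \ref{count} holds with $S$ replaced by $S_T=\Omega^1\cap\bigcup_{t\in T}(S+te_d)$, for any countable $T\subset[0,\infty)$. In both cases it thus holds with $\Sigma$ in place of $S$.

Define $\gamma^\xi(x)=\gamma_\ff\wedge\gamma_\su$ if $x_d\le0$ and $\xi_d>0$, and $\gamma^\xi(x)=\gamma_\ff$ otherwise. This function is lower semicontinuous. A substrate atom can only miss bonds with $\xi_d>0$. By (P2), each broken pair therefore costs at least $(1-o(1))\eps^{d-1}c_\xi\gamma^\xi(i)$, where $o(1)\to0$ as $M\to\infty$. Hence the energy of the pairs with $s_\xi(i)>1$ has lower limit at least
\[
\frac1{|Y|}\sum_{\xi\in\mathcal N}c_\xi\Big(\int_{\partial^*\Omega}\gamma^\xi\,(\xi\cdot\nu)_+\,d\Hd+\int_\Sigma\gamma^\xi\,|\xi\cdot\nu|\,d\Hd\Big)=E^S(u,\Omega).
\]

Finally, consider the graph case with $T=\mathbb Q\cap[0,\infty)$. Then $\Hd(S_T)<\infty$, so almost every vertical line meets $S_T$ in a finite set. Almost every vertical line also meets $\Omega^1$ in an open interval. If it met $S$, it would meet $S_T$ infinitely often. So it misses $S$, and its part in $\Omega$ belongs to the piece containing the substrate. Proposition \ref{compact}(i) completes the proof.
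\end{proof}

The elastic term is handled by truncation and Taylor expansion, as in \cite{BSV,KP,Sch}.

\begin{proposition}[Elastic energy]\label{elastic}
Assume \eqref{mismatch}, and take $\sigma_\eps=\sqrt\eps$ in Proposition \ref{compact}. The energy of the pairs with $|s_\xi(i)|\le\sqrt{\sigma_\eps}$ has lower limit at least $E^{el}(u,\Omega)$. Consequently $\liminf E_\eps\ge\mathcal F(u,\Omega)$.
\end{proposition}

\begin{proof}
Let $\chi_\eps^\xi$ be the indicator of the cells of the atoms with $|s_\xi(i)|\le\sqrt{\sigma_\eps}$. By (D), $\chi^\xi_\eps\to\chi_\Omega$ locally in measure. By (P1), the energy in question is at least
\begin{equation}\label{taylor}
(1-o(1))\frac{\sigma_\eps^2}{\eps}\sum_{\xi\in\mathcal N}\int_Q\frac{K^\xi_{\alpha(x)}}{2|Y|}\Big(z_\eps^\xi-\frac{\delta_\eps}{\sigma_\eps}\chi^\xi_\eps\chi_{\{x_d>0\}}\Big)^2dx .
\end{equation}
The first claim follows from Proposition \ref{compact}(ii) and weak lower semicontinuity. These pairs are different from those counted in Proposition \ref{surface}, so the two bounds add.
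\end{proof}

\subsection{Upper bound}

We first open the cuts into thin voids, as in \cite{BCS}. We then smooth the displacement, and finally sample on the lattice. The volume constraint is restored in the last step.

Let $(u,\Omega)\in\mathbb X_c$ have finite energy. Intersecting $\Omega$ with $\{x_d<t\}$ for suitable $t\to\infty$, we may assume that it is bounded. Extend $\Omega$ by the lower half-space, and extend $u$ below the substrate as an $H^1$ function with bounded support. We may assume $\Gamma\subset\{x_d\ge0\}$. In the next two lemmas, a set is \emph{admissible} if it has finite perimeter and, in the graph case, is a subgraph.

\begin{lemma}\label{open}
For every $\tau>0$ there is an admissible set $\Omega'$ which has density zero at $\Hd$-a.e.\ point of $\Gamma$ and satisfies
\[
\{x_d<-\tau\}\subset\Omega'\subset\Omega,\qquad|\Omega\setminus\Omega'|\le\tau,\qquad\Per(\Omega')\le\Per(\Omega)+2\int_\Sigma\varphi(\nu)\,d\Hd+\tau .
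\]
\end{lemma}

\begin{proof}
Up to a set of arbitrarily small $\Hd$-measure, $\Gamma$ is a finite disjoint union of compact sets $K_i\subset\{g_i=0\}$. Here $g_i=x_d-\psi_i(x')$ in suitable local orthonormal coordinates, with $\psi_i\in C^1$. Take cutoff functions $\zeta_i$ with disjoint supports, equal to one near $K_i$. Let $\vartheta\in C_c^1(\R)$ be even, equal to one near $0$, and nonincreasing on $(0,\infty)$. Set $\phi_s=1-\sum\zeta_i\vartheta(g_i/s)$. The coarea formula and the trace theorem give
\[
\lim_{s\to0}\int_\Omega\varphi(\nabla\phi_s)\,dx=\sum_i\int_{\{g_i=0\}}\zeta_i\,(\chi_\Omega^++\chi_\Omega^-)\,\varphi(\nu)\,d\Hd .
\]
The sum of the two traces is $1$ on $\partial^*\Omega$ and $2$ on $\Sigma$. Also, $\int_{\partial^*\Omega}\phi_s\,d\Hd$ is small.

Take the supports of the $\zeta_i$ close to the $K_i$, and then $s$ small. By the coarea formula, some superlevel set of $\chi_\Omega\phi_s$ satisfies the required inequalities with an arbitrarily small error. Remove from it open balls which cover $\Gamma\setminus\bigcup K_i$ and have $\sum r_k^{d-1}$ small. The resulting set $A$ avoids a neighborhood of $\Gamma$. This settles the free case.

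In the graph case, construct $A$ with an error $\tau'\ll\tau$ and define
\[
\tilde h(x')=-\tau'+\int_{-\tau'}^\infty\chi_A(x',t)\,dt\le h(x'),\qquad\Omega'=\{x_d<\tilde h(x')-\tau'\}.
\]
The measure $(D\tilde h,-dx')$ is the projection of $D\chi_A$ onto $\mathbb T$. By Jensen's inequality, $\Per(\Omega')=\int_{\mathbb T}\varphi(D\tilde h,-dx')\le\Per(A)$.

It remains to check the density. For each $t>0$, $\Hd$-a.e.\ $x\in\Gamma$ satisfies $x+te_d\in\Gamma\cup\Omega^0\subset A^0$; see the remarks after \eqref{shadow}. By Fubini's theorem, for $\Hd$-a.e.\ $x\in\Gamma$ this holds for a.e.\ $t>0$. For such $x$,
\[
\rho^{1-d}\int_{B_\rho(x')}(\tilde h-x_d)_+\le C\int_0^\infty\rho^{-d}|A\cap B_{2\rho}(x+te_d)|\,dt\to0\quad\text{as }\rho\to0 .
\]
Hence $\Omega'$ has density zero at $x$.
\end{proof}

The next lemma uses Chambolle's discretization on a randomly shifted grid \cite{Ch}.

\begin{lemma}\label{smooth}
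For $\Omega'$ as above there are admissible sets $A_k$ and smooth maps $v_k$ on $\mathbb T\times\R$ such that $\{x_d<-\tau\}\subset A_k\subset\Omega'$, $v_k\to u$ in measure, and
\[
|\Omega'\setminus A_k|\to0,\qquad\limsup_k\Per(A_k)\le\Per(\Omega'),\qquad\|e(v_k)-e(u)\|_{L^2(A_k)}\to0 .
\]
\end{lemma}

\begin{proof}
Let $K=\Gamma\cup\Omega^0$. In the graph case, enlarge $T$ in \eqref{shadow} so that $K+te_d\subset K$ for all rational $t>0$.

For $1/r\in\mathbb N$, consider the grid of vertical prisms with vertices $r(z+\Pi\times\mathbb Z)$, triangulated periodically without new vertices. The shift $z$ is uniformly distributed in a fundamental cell. Let $v_r$ be the piecewise affine interpolation of $u$. Call a prism \emph{bad} if an edge of one of its simplices meets $K$, and let $Z$ be the union of the bad prisms. In the graph case every prism above a bad one is bad. Set $\phi_r=\min\{1,\dist(\cdot,Z)/r\}$.

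By (G1), for a.e.\ $z$ and every simplex outside $Z$, the value $\zeta\cdot e(v_r)\zeta$ for an edge direction $\zeta$ is the mean of $\zeta\cdot e(u)\zeta$ along that edge. These values determine $e(v_r)$. By continuity of translations, $\int_{Z^c}|e(v_r)-e(u)|^2\to0$ and $v_r\to u$ in measure, both on average over $z$.

For a.e.\ $z$, an edge which misses $\Gamma$ lies in $\Omega^1$ or in $\Omega^0$. So a bad prism either has an edge meeting $\Gamma$, or has all its vertices in $\Omega^0$. The mean number of prisms of the first kind is $O(r^{1-d})$. Those of the second kind meet $\Omega$ in a set of vanishing mean measure, and do not touch any good prism. Hence $|\Omega'\cap\{\phi_r<1\}|\to0$ on average. Moreover, $\nabla\phi_r$ vanishes except within distance $Cr$ of the points where edges meet $\Gamma$. The area formula bounds the mean of $\int_{\Omega'}|\nabla\phi_r|$ by
\[
C\int_\Gamma r^{-d}\,|\Omega'\cap B_{Cr}(x)|\,d\Hd(x),
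\]
which tends to zero by Lemma \ref{open}.

Choose shifts for which all these errors tend to zero. By the coarea formula, suitable superlevel sets of $\chi_{\Omega'}\phi_r$ have the required properties. They are subgraphs in the graph case, since $\chi_{\Omega'}\phi_r$ is then nonincreasing in $x_d$. Finally, mollify the Lipschitz maps $v_r$.
\end{proof}

\begin{proposition}[Density]\label{density}
There are bounded sets $\Omega_k\subset\Omega$ and smooth maps $v_k$ such that $(v_k\chi_{\Omega_k},\Omega_k)\in\mathbb X_c$ converges to $(u,\Omega)$, $e(v_k)\chi_{\Omega_k}\to e(u)\chi_\Omega$ in $L^2(Q)$, and $\limsup_kE^S(v_k\chi_{\Omega_k},\Omega_k)\le E^S(u,\Omega)$.
\end{proposition}

\begin{proof}
We use the inequality $\Per(A\cup B)+\Per(A\cap B)\le\Per(A)+\Per(B)$.

First we remove $\Sigma$. Let $\tilde\Omega=\Omega'\cup\{x_d<0\}$, with $\Omega'$ from Lemma \ref{open}. By Jensen's inequality, $\Per(\Omega'\cap\{x_d<0\})\ge\Per(\{x_d<0\})$. Hence $\Per(\tilde\Omega)\le\Per(\Omega')$. Up to null sets, $J_u\cap\tilde\Omega^1$ is empty and $\partial^*\tilde\Omega$ contains $\Gamma\cap\{x_d=0\}$. So $E^S(u\chi_{\tilde\Omega},\tilde\Omega)\le E^S(u,\Omega)+\gamma_\ff\tau$. By a diagonal argument we may thus assume $\Hd(\Sigma)=0$.

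Now apply both lemmas with $\tau=\tau_k\to0$. Take a diagonal sequence, and translate the sets and maps by $\tau_ke_d$. We obtain smooth maps $v_k$ and sets $A_k\supset\{x_d<0\}$ such that $A_k\to\Omega$, $\limsup\Per(A_k)\le\Per(\Omega)$, and the displacements and strains converge as required. Put $\Omega_k=A_k\cap\Omega$. By lower semicontinuity, $\liminf\Per(A_k\cup\Omega)\ge\Per(\Omega)$, and so $\limsup\Per(\Omega_k)\le\Per(\Omega)$. Since $\Omega^-\subset\Omega_k\subset\Omega$, the exposed part of the substrate has not decreased. This gives the bound for $E^S$.
\end{proof}

\begin{proposition}\label{upper}
Under \eqref{mismatch}, $\Gamma\text{-}\limsup E_\eps\le E$.
\end{proposition}

\begin{proof}
Let $E(u,\Omega)<\infty$, and take $(v_k,\Omega_k)$ from Proposition \ref{density}. Let $L_k=\operatorname{diag}(1,\dots,1,l_k)$ with $l_k=|\Omega_k^+|/(V+1/k)\to1$. Replace $\Omega_k$ by $L_k^{-1}\Omega_k$ and $v_k$ by $L_kv_k(L_k\,\cdot)$. The new strain is $L_ke(v_k)(L_k\,\cdot)L_k$, so all convergences are preserved. Fix one of these pairs and call it $(v,A)$. Then $|A^+|=V+1/k$.

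\emph{Sampling.} Set $y_\eps=\id+\sqrt\eps\,v$. It is orientation preserving for small $\eps$, and $s_\xi(i)=\sqrt\eps\,(\hat\xi\cdot e(v)(i)\hat\xi+o(1))$ uniformly on existing bonds. Let $b=0$ if $\gamma_\su<\gamma_\ff$, and $b=1+\max_{\xi\in\mathcal N}\xi_d$ otherwise. For $z\in Y$, occupy a site $i$ with $i_d>0$ exactly when $i+\eps z-\eps be_d\in A^1$. This respects the graph constraint. On average over $z$, the sets $\Omega_\eps$ converge to $A$ in $L^1$.

If $b>0$, no substrate atom misses a bond. The mean of $E_\eps^S$ is then at most
\[
\frac{\gamma_\ff}{|Y|}\sum_\xi\frac{c_\xi}{\eps}\,|\{x\in A:x+\eps\xi\notin A\}|\le\gamma_\ff\Per(A).
\]
If $b=0$, the same estimate, restricted to segments in $\{x_d>0\}$, bounds the mean contribution of the film atoms by $\gamma_\ff\int_{\partial^*A\cap\{x_d>0\}}\varphi(\nu)\,d\Hd$. By the trace theorem, that of the substrate atoms is
\[
\frac{\gamma_\su}{|Y|}\sum_{\xi_d>0}\frac{c_\xi}{\eps}\,|\{0<x_d<\eps\xi_d\}\setminus A|\ \longrightarrow\ \gamma_\su\,\varphi(e_d)\,\Hd(\partial^*A\cap\{x_d=0\}).
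\]
So we can choose shifts $z_\eps$ for which $\Omega_\eps\to A$ and $\limsup E^S_\eps\le E^S(v\chi_A,A)$. By (P1), also $\limsup E^{el}_\eps\le E^{el}(v\chi_A,A)$.

\emph{The number of atoms.} For small $\eps$ there are more than $N_\eps$ film atoms. Order the sites of a period parallelepiped by height, and within each layer by the first coordinate, breaking ties arbitrarily. Keep the first $N_\eps$ film atoms. This preserves the graph constraint and does not increase $E^{el}_\eps$. The cut lies at height at least $V/|\mathbb T|-o(1)$, so no substrate atom is affected.

Each non-horizontal lattice row is cut along a half-line, which does not increase its number of missing bonds in either direction. Horizontal bonds are affected only in the last layer, where $O(\eps^{2-d})$ new missing bonds appear. Hence $E^S_\eps$ increases by at most $O(\eps)$. The removed volume is $1/k+o(1)$. A diagonal argument as $k\to\infty$ concludes the proof.
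\end{proof}

\subsection{Large mismatch}\label{large}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Suppose that the energies are bounded along a sequence. We may assume that $\delta_\eps$ has a constant sign $\varsigma$. Apply Propositions \ref{compact} and \ref{surface} with $\sigma_\eps=|\delta_\eps|$. The bound \eqref{taylor} still holds, and now $\sigma_\eps^2/\eps\to\infty$. Hence $e(u)=0$ in $\Omega^-$ and $e(u)=\varsigma I$ in $\Omega^+$. By (G3), after subtracting an infinitesimal rigid motion we have $u=0$ in the substrate.

The set $\Omega$ is a subgraph with $|\Omega^+|=V>0$, so $\Omega^1\cap\{x_d=0\}$ has positive area. Almost every vertical line misses $S$. Therefore, at almost every point of $\Omega^1\cap\{x_d=0\}$, the set $S\cup\partial^*\Omega$ has $(d-1)$-dimensional density zero.

Near such a point there is a set of $x\in\Omega^+$ of positive measure with the following property: for all three vectors $\zeta\in\{e_d,\,e_d+e_1,\,e_d-e_1\}$, the segment from $x$ to $x-2x_d\zeta$ misses $S\cup\partial^*\Omega$. For almost every such $x$, (G1) gives $\zeta\cdot u(x)=\varsigma|\zeta|^2x_d$. The first direction yields $u_d(x)=\varsigma x_d$. The sum of the other two yields $u_d(x)=2\varsigma x_d$, a contradiction.
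\end{proof}

\end{document}
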